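\documentclass[10pt]{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{ques}[equation]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}

\title[Quantum Homomorphisms to Odd Cycles]{Quantum Homomorphisms to Odd Cycles from Graphs of Large Chromatic Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the pairs of graphs which have quantum advantage. If $H$ is any non-bipartite graph, then there are explicit graphs of chromatic number at least $2^m+2$ with a quantum homomorphism to $H$ of dimension $4^m$. This extends the unbounded quantum chromatic gap of Ciardo and Mottet from the triangle to every odd cycle, and for long cycles the number of qubits is optimal up to a factor of two. The proof iterates a single noncommutative map and applies a Borsuk-Ulam theorem. Finally, the same construction gives sum-of-squares lower bounds for approximate graph homomorphism with polylogarithmically many colors.
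\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Since Lov\'asz's solution of the Kneser conjecture, the Borsuk-Ulam theorem has been a standard source of lower bounds on the chromatic number $\chi(G)$. All of our graphs are finite, undirected, and loopless, and $u\sim v$ denotes adjacency. The \textit{box complex} $\Bx(G)$ is the simplicial set whose $n$-simplices are the sequences
\[
((u_0,v_0),\ldots,(u_n,v_n)),\qquad u_i\sim v_j \textrm{ for all } i,j,
\]
with the involution that exchanges each $u_i$ and $v_i$. Spheres always carry the antipodal involution.

\begin{thm}[Lov\'asz, \cite{lo78}; see \cite{mz04}]\label{thm:lovasz}
If $G$ has a proper coloring with $q\geq2$ colors, then there is a continuous, equivariant map from $|\Bx(G)|$ to $\Sph^{q-2}$.
\end{thm}

Indeed, let $\kappa$ be a proper coloring by the standard basis vectors of $\R^q$, and send the point with barycentric coordinates $(t_i)$ to $\sum t_i(\kappa(u_i)-\kappa(v_i))$. This vector is nonzero and has coordinate sum zero, so it may be normalized.

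Colorings, and more generally graph homomorphisms $G\to H$, have a noncommutative version in which the indicator of the event ``$u$ is sent to $a$'' becomes a projection.

\begin{defn}[\cite{mr16}, \cite{ci26}]\label{def:quantum}
A \textit{quantum homomorphism} from $G$ to $H$ of dimension $N$ is a family of projections $E_{u,a}\in M_N(\C)$, for $u\in V(G)$ and $a\in V(H)$, such that $\sum_aE_{u,a}=1$ for all $u$, and $E_{u,a}E_{v,a'}=0$ whenever $u\sim v$ and $a\not\sim a'$. It is \textit{$k$-compatible} if $E_{u,a}$ and $E_{v,a'}$ commute whenever $u$ and $v$ are at distance at most $k$.
\end{defn}

Such a family lets two separated players, who share a maximally entangled state, convince a referee with certainty that $G\to H$. The least $q$ for which $G$ has a quantum homomorphism to the complete graph $K_q$ is the quantum chromatic number $\chi_{\mathrm q}(G)$ of \cite{ca07}. The referee can be misled, as the following two theorems show.

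\begin{thm}[Ciardo, \cite{ci24}]\label{thm:ciardo}
A graph $H$ is non-bipartite if and only if some graph has a quantum homomorphism to $H$ but no homomorphism to $H$.
\end{thm}

\begin{thm}[Ciardo-Mottet, \cite{cm26} Theorem 1.4]\label{thm:cm}
There are graphs of arbitrarily large chromatic number which have a quantum homomorphism to $K_3$.
\end{thm}

Theorem \ref{thm:cm} was first obtained conditionally in \cite{ci26}. It also holds with any prescribed compatibility. Its proof passes the Mermin-Peres magic square through a long chain of hardness reductions, including the recent one of \cite{fmw26}.

Both theorems concern a notion introduced in Section 7 of \cite{ci24}. A pair $(H,H')$ with $H\to H'$ has \textit{quantum advantage} if some graph has a quantum homomorphism to $H$ but no homomorphism even to $H'$. We allow any finite dimension here. (In \cite{ci24} the quantum homomorphisms are $1$-compatible, which will make no difference.) Theorem \ref{thm:ciardo} treats the pairs $(H,H)$, and Theorem \ref{thm:cm} treats the pairs in which $H$ contains a triangle. They leave the general problem open.

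\begin{ques}\label{ques:main}
Which pairs of graphs have quantum advantage? In particular, is there an odd cycle $C_\ell$ so long that a quantum homomorphism from $G$ to $C_\ell$ forces a bound on $\chi(G)$?
\end{ques}

Since $C_{\ell+2}\to C_\ell$, the constraint on $G$ tightens as $\ell$ grows. Question \ref{ques:main} is the counterpart for entangled players of the Brakensiek-Guruswami conjecture \cite{bg21} on the hardness of distinguishing $G\to C_\ell$ from $\chi(G)>q$. In the work on that conjecture, \cite{kowz23} and \cite{afotw25} attach linear invariants to the $3$-colorings and $4$-colorings of powers of $C_\ell$. These can be combined with the magic square to handle the pairs $(C_\ell,K_3)$ and $(C_\ell,K_4)$. We know of no earlier result which reaches five colors for all $\ell$.

We answer Question \ref{ques:main} in Corollary \ref{cor:classification}: \textit{a pair $(H,H')$ has quantum advantage exactly when $H$ is non-bipartite}. More precisely, for any such $H$ and any $m,k\geq1$, Theorem \ref{thm:main} gives a graph $G$ with
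\[
\chi(G)\geq 2^m+2
\]
and a $k$-compatible quantum homomorphism to $H$ of dimension $4^m$. Thus the dimension is quadratic in the number of colors excluded. We are not aware of an earlier polynomial bound, even for $H=K_3$. For long odd cycles at least linear dimension is necessary, by Proposition \ref{prop:upper}. No hardness reduction is used.

Our method comes from Passer's work \cite{pa18} on the noncommutative Borsuk-Ulam conjectures. In Lemma 2.5 and Alternative Proof A of that paper, one equivariant map from a $C^*$-algebra to its join with a finite cyclic group is iterated. This produces equivariant maps out of spaces of unbounded connectivity, and Dold's theorem \cite{do83} then shows that the first map could not have existed. We run the iteration on a map which does exist. The join is replaced by an operation $T$ built from the magic square, for which there is always a quantum homomorphism from $T(G)$ to $G$, and we compose the chain
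\begin{equation}\label{eq:chain}
H\longleftarrow T(H)\longleftarrow T^2(H)\longleftarrow T^3(H)\longleftarrow\cdots.
\end{equation}
The Borsuk-Ulam obstruction now applies only to classical colorings of $T^m(H)$. The difficulty is that $T$, unlike the join, need not increase connectivity. We therefore introduce a substitute for connectivity, which we call depth, and prove in Lemma \ref{lem:doubling} that $T$ doubles it.

The doubling requires only an unsolvable system of linear equations modulo $2$. With a different system, we obtain in Corollary \ref{cor:sos} graphs on $v$ vertices of chromatic number at least $(\log v)^{\alpha}$, for any $\alpha<1/2$, which low-degree sum-of-squares proofs cannot distinguish from graphs that map to $C_\ell$.

\section{Classical Colorings}\label{sec:classical}

Let $\F$ be the field with two elements. Throughout this section, $S$ is a finite system of equations $x+y+z=\beta$ over $\F$, each in three distinct variables. A \textit{context} is an equation of $S$, a variable of $S$, or the empty context $o$. The contexts are partially ordered: $o$ is the least element, and a variable lies below each equation in which it occurs.

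Let $B_c$ be the set of $\F$-valued assignments to the variables of a context $c$, required to satisfy $c$ when $c$ is an equation. Thus $B_c$ has four, two, or one elements. If $c\leq c'$, then restriction $b\mapsto b|_c$ is a surjection $B_{c'}\to B_c$. Two assignments on comparable contexts \textit{agree} if one is the restriction of the other.

\begin{defn}\label{def:Tgraph}
For a graph $H$, the graph $T(H)=T_S(H)$ has as vertices all pairs $(c,f)$, where $c$ is a context and $f:B_c\to V(H)$. Two vertices $(c,f)$ and $(c',f')$ are adjacent if $c\leq c'$ or $c'\leq c$, and $f(b)\sim f'(b')$ whenever $b\in B_c$ and $b'\in B_{c'}$ agree.
\end{defn}

The graph $T(H)$ is loopless. If there are $p$ contexts, then $|V(T(H))|\leq p|V(H)|^4$, so
\begin{equation}\label{eq:size}
|V(T^m(H))|\leq \big(p^{1/3}|V(H)|\big)^{4^m}.
\end{equation}

There is a matching operation on simplicial sets. Let $P$ be the nerve of the poset of contexts, so that an $n$-simplex of $P$ is a chain $\sigma=(c_0\leq\cdots\leq c_n)$, and write $B_\sigma=B_{c_0}$. Since there is a least context, $P$ is contractible.

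\begin{defn}\label{def:Tspace}
For a simplicial set $Z$, let $T(Z)$ be the simplicial set with
\[
T(Z)_n=\{(\sigma,z):\sigma\in P_n,\ z:B_\sigma\to Z_n\}.
\]
A simplicial operator $\theta^*$ sends $(\sigma,z)$ to $(\theta^*\sigma,z')$, where $z'(b)=\theta^*(z(b|_{c_0}))$ for $b\in B_{\theta^*\sigma}$. The simplices with $\sigma=(o,\ldots,o)$ form a copy of $Z$, and we denote this embedding by $\eta:Z\to T(Z)$.
\end{defn}

In other words, $T(Z)$ is the homotopy colimit of the powers $Z^{B_c}$. The operation is functorial, so an involution $\nu$ of $Z$ induces one of $T(Z)$, and $\eta$ is equivariant.

Consider a simplex $(\sigma,z)$ of $T(\Bx(H))$, with $z(b)=((u_i^b,v_i^b))_{i=0}^n$. Define $f_i,g_i:B_{c_i}\to V(H)$ by
\begin{equation}\label{eq:fg}
f_i(b)=u_i^{b|_{c_0}},\qquad g_i(b)=v_i^{b|_{c_0}}.
\end{equation}
Assignments on $c_i$ and $c_j$ which agree have the same restriction to $c_0$, so $(c_i,f_i)\sim(c_j,g_j)$ for all $i,j$. Sending $(\sigma,z)$ to the sequence of pairs $((c_i,f_i),(c_i,g_i))$ therefore defines an equivariant simplicial map $T(\Bx(H))\to\Bx(T(H))$. Starting from $\phi_0=\mathrm{id}$, we obtain equivariant maps
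\begin{equation}\label{eq:phi}
\phi_m:T^m(\Bx(H))\xrightarrow{T(\phi_{m-1})}T(\Bx(T^{m-1}(H)))\longrightarrow\Bx(T^m(H)).
\end{equation}

\begin{thm}\label{thm:classical}
Suppose that $S$ has no solution and that $H$ is non-bipartite. If $n<2^m$, then there is no continuous, equivariant map from $|T^m(\Bx(H))|$ to $\Sph^n$. Consequently, $\chi(T^m(H))\geq2^m+2$.
\end{thm}

The assumption on $S$ is necessary. A solution $b$ gives a homomorphism $(c,f)\mapsto f(b|_c)$ from $T(H)$ to $H$, and then every $T^m(H)$ maps to $H$.

We prove the theorem with simplicial vector spaces over $\F$, whose homology is computed from the boundary $\partial=\sum d_i$. Such a space $M$ is \textit{$j$-connective} if $H_i(M)=0$ for all $i<j$, and \textit{acyclic} if all of its homology vanishes. Tensor products are taken degree by degree. We use two standard facts (\cite{we94}, Sections 8.4 and 8.5).
\begin{itemize}
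\item (Dold-Kan) Passage to the normalized chain complex is a homology-preserving equivalence between simplicial vector spaces and nonnegatively graded chain complexes.
\item (Eilenberg-Zilber) The diagonal of a bisimplicial vector space has the homology of its total complex. In particular, $H_*(M\otimes M')\cong H_*(M)\otimes H_*(M')$.
\end{itemize}

Let $\F[Z]$ be the simplicial vector space with basis $Z$, and let $I(Z)\subseteq\F[Z]$ consist of the elements with coefficient sum zero. When $Z$ is nonempty, $I(Z)$ computes its reduced homology. The diagonal $\Delta:\F[Z]\to\F[Z]\otimes\F[Z]$ is the linear map given by $\Delta z=z\otimes z$ on simplices. For any simplex $z_0\in Z_n$ and any $y\in I(Z)_n$,
\begin{equation}\label{eq:diagonal}
\Delta y\in y\otimes z_0+z_0\otimes y+I(Z)_n\otimes I(Z)_n,
\end{equation}
as one checks on the spanning elements $y=z+z_0$.

\begin{defn}\label{def:depth}
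Let $r\geq1$. A simplicial set $Z$ with an involution \textit{has depth $r$} if there are a nonempty invariant simplicial subset $X\subseteq Z$ and invariant simplicial subspaces $W^j$ with
\[
\F[Z]=W^0\supseteq I(Z)\supseteq W^1\supseteq\cdots\supseteq W^r\supseteq I(X),
\]
such that for $0\leq j\leq r$,
\begin{itemize}
\item[(a)] $W^j$ is $j$-connective, and
\item[(b)] $\Delta W^j\subseteq\sum_{i=0}^jW^i\otimes W^{j-i}$.
\end{itemize}
\end{defn}

We do not require $r$ to be maximal. A connected $Z$ has depth $1$, as we may take $X=Z$ and $W^1=I(Z)$. Condition (a) gives a Borsuk-Ulam theorem by the usual homological argument (compare \cite{wa83}), while condition (b) is what permits iteration.

\begin{lem}\label{lem:BU}
If $Z$ has depth $r$ and there is a continuous, equivariant map $|Z|\to\Sph^n$, then $n\geq r$.
\end{lem}
\begin{proof}
Let $\gamma_0$ be a vertex of $X$, so that $(1+\nu)\gamma_0\in I(X)\subseteq W^r$. Since $W^r$ is invariant and $r$-connective, and $(1+\nu)^2=0$, we may successively choose $i$-chains $\gamma_i\in W^r$ with
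\[
\partial\gamma_i=(1+\nu)\gamma_{i-1},\qquad 1\leq i\leq r.
\]
Let $D$ be the cellular chain complex of $\Sph^n$ with two cells $\omega_i,\nu\omega_i$ in each dimension $i\leq n$, where $\partial\omega_i=(1+\nu)\omega_{i-1}$. The singular complex of $\Sph^n$ is equivariantly chain homotopy equivalent to $D$. Hence the given map induces an equivariant chain map $\psi:\F[Z]\to D$ which preserves coefficient sums in degree $0$.

Suppose $n<r$, and write $\psi(\gamma_i)=\lambda_i\omega_i$ for $i\leq n$, with $\lambda_i\in\F[\Z/2\Z]$. Then $(1+\nu)\lambda_0=1+\nu$, and the boundary relations give $(1+\nu)\lambda_i=(1+\nu)\lambda_{i-1}$. Therefore $\partial\psi(\gamma_{n+1})=(1+\nu)\omega_n\neq0$, which is impossible because $D_{n+1}=0$.
\end{proof}

The next lemma is the main step. Up to a shift of degree, $I(X)\otimes I(X)$ computes the reduced homology of the join $X*X$. The contradiction $0=1$ in $S$ moves $I(X)$, inside $T(X)$, into such tensor squares, where the filtration degrees add.

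\begin{lem}\label{lem:doubling}
Suppose that $S$ has no solution. If $Z$ has depth $r$, then $T(Z)$ has depth $2r$.
\end{lem}
\begin{proof}
Let $X$ and $W^j$ be as in Definition \ref{def:depth}, and set $W^j=0$ for $j>r$.

\smallskip
\textit{Step 1: Powers of $Z$.} For a nonempty finite set $B$, filter $\F[Z^B]=\F[Z]^{\otimes B}$ by
\[
W_B^j=\sum_{\sum_b j_b=j}\ \bigotimes_{b\in B}W^{j_b}.
\]
Each $W^i/W^{i+1}$ is $i$-connective by the long exact sequence. The quotient $W_B^j/W_B^{j+1}$ is the direct sum of the spaces $\bigotimes_b(W^{j_b}/W^{j_b+1})$ with $\sum j_b=j$, so it is $j$-connective. Since the filtration is finite, $W_B^j$ is $j$-connective. Condition (b) also passes to tensor products. If $\pi:B'\to B$ is surjective, then the map $\pi^*:\F[Z^B]\to\F[Z^{B'}]$ is a tensor product of iterated diagonals, so (b) gives $\pi^*W_B^j\subseteq W_{B'}^j$.

We next restrict this filtration to $X^B$. In a fixed simplicial degree $n$, choose $x\in X_n$. Choose also a basis of $\F[Z]_n$ which contains $x$, a basis of $I(X)_n$, and a basis of each $W^j_n$. The vector $x$ has filtration degree $0$, and the basis vectors in $I(X)_n$ have filtration degree exactly $r$. Both $W_B^j$ and $\F[X^B]$ are spanned by tensor products of basis vectors, so
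\begin{equation}\label{eq:restrict}
W_B^j\cap\F[X^B]=\begin{cases}I(X^B),&1\leq j\leq r,\\ Q_B,&r<j\leq2r,\end{cases}
\end{equation}
where $Q_B\subseteq\F[X^B]$ is spanned by the tensors with at least two factors in $I(X)$. The same basis shows that $Q_B$ is the kernel of the surjection
\[
\mu:I(X^B)\to\bigoplus_{b\in B}I(X)=\F^B\otimes I(X),\qquad \mu(y)=(\pr_b y)_{b\in B},
\]
where $\pr_b$ is induced by the $b$th coordinate projection. As $\pr_{b'}\pi^*=\pr_{\pi(b')}$, the map $\mu$ carries $\pi^*$ to the pullback of functions $\F^B\to\F^{B'}$, tensored with the identity of $I(X)$.

\smallskip
\textit{Step 2: A first filtration of $T(Z)$.} By Step 1, the formula
\[
V^j_n=\bigoplus_{\sigma\in P_n}(W^j_{B_\sigma})_n
\]
defines a decreasing filtration of $\F[T(Z)]$ by invariant simplicial subspaces. It satisfies (b), and $V^1\subseteq I(T(Z))$. The space $V^j$ is the diagonal of the bisimplicial space $(n,n')\mapsto\bigoplus_{\sigma\in P_n}(W^j_{B_\sigma})_{n'}$, which is $j$-connective for each fixed $n$. Its total complex is therefore $j$-connective, and so is $V^j$.

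Let $Y=T(X)\subseteq T(Z)$, and define simplicial vector spaces by
\[
R_n=\bigoplus_{\sigma\in P_n}I(X^{B_\sigma})_n,\qquad
Q_n=\bigoplus_{\sigma\in P_n}(Q_{B_\sigma})_n,\qquad
L_n=\bigoplus_{\sigma\in P_n}\F^{B_\sigma}.
\]
The simplicial operators of $L$ act by pullback of functions, and the involution acts trivially on $L$. By (\ref{eq:restrict}),
\begin{equation}\label{eq:intersect}
V^j\cap\F[Y]=R\quad(1\leq j\leq r),\qquad V^j\cap\F[Y]=Q\quad(r<j\leq2r).
\end{equation}
Since $R$ is the kernel of the surjection $\F[Y]\to\F[P]$, the quotient $I(Y)/R\cong I(P)$ is acyclic. Moreover, $\mu$ induces an equivariant simplicial isomorphism $R/Q\cong L\otimes I(X)$.

\smallskip
\textit{Step 3: The parity argument.} The space $H_0(L)$ is the quotient of $\bigoplus_c\F^{B_c}$ in which each function is identified with its pullbacks to larger contexts. Let $\mathbf 1\in\F^{B_o}$ be the constant function $1$. For a variable $x$ of $S$, let $[x]\in H_0(L)$ be the class of the function $b\mapsto b(x)$ on $B_x$. An equation $x+y+z=\beta$ of $S$ holds identically on its own set of solutions, so
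\[
[x]+[y]+[z]=\beta[\mathbf 1].
\]
Because $S$ has no solution, some sum of its equations reads $0=1$. Hence $[\mathbf 1]=0$.

It follows that $\mathbf 1$ is the boundary of a normalized $1$-chain of $L$. These two elements span an acyclic subcomplex of the normalized complex. By Dold-Kan, there is an acyclic simplicial subspace $A\subseteq L$ containing $\mathbf 1$, and hence all of its degeneracies. Let $J\subseteq R$ be the preimage of $A\otimes I(X)$. Then $J$ is an invariant simplicial subspace containing $Q$, and $J/Q\cong A\otimes I(X)$ is acyclic. Also $I(\eta X)\subseteq J$, since $\mu$ sends $\eta(y)$ to the tensor product of a degeneracy of $\mathbf 1$ with $y$.

\smallskip
\textit{Step 4: The corrected filtration.} Set $U^0=\F[T(Z)]$ and
\[
U^j=\begin{cases}V^j+I(Y),&1\leq j\leq r,\\ V^j+J,&r<j\leq2r.\end{cases}
\]
These subspaces are invariant, and $I(T(Z))\supseteq U^1\supseteq\cdots\supseteq U^{2r}\supseteq I(\eta X)$. For $1\leq j\leq 2r$, (\ref{eq:intersect}) identifies $U^j/V^j$ with $I(Y)/R$ or $J/Q$. Both are acyclic, so $U^j$ is $j$-connective, which is (a).

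Since $V^i\subseteq U^i$ for $i\leq 2r$, condition (b) holds for the elements of $V^j$. It remains to check it for $y\in U^j\cap I(Y)$. Apply (\ref{eq:diagonal}) in $Y$. The first two terms lie in $U^j\otimes U^0$ and $U^0\otimes U^j$. As $j\leq2r$, we may write $j=i+i'$ with $0\leq i,i'\leq r$, and then $I(Y)\otimes I(Y)\subseteq U^i\otimes U^{i'}$. Thus (b) holds, and the filtration $U^j$ and the subset $\eta X$ show that $T(Z)$ has depth $2r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classical}]
The graph $H$ contains an odd cycle $C_\ell$, whose vertices we label by $\Z/\ell\Z$. In $\Bx(C_\ell)$, the vertex $(a+2,a+1)$ is joined to both $(a,a+1)$ and $(a+2,a+3)$. Since $\ell$ is odd, $\Bx(C_\ell)$ is connected, so it has depth $1$. By Lemma \ref{lem:doubling}, $T^m(\Bx(C_\ell))$ has depth $2^m$. It maps equivariantly to $T^m(\Bx(H))$, so the first claim follows from Lemma \ref{lem:BU}. The second claim follows from (\ref{eq:phi}) and Theorem \ref{thm:lovasz}.
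\end{proof}

\section{A Noncommutative Iteration and Sum-of-Squares Bounds}\label{sec:quantum}

Until further notice, $S$ is the magic square of \cite{me90} and \cite{pe90}. Its nine variables form a $3\times3$ array. The three rows and the first two columns must sum to $0$, and the last column must sum to $1$. There are $16$ contexts, and there is no solution, since the six equations add up to $0=1$.

To each variable $x$, assign the corresponding entry $s_x\in M_4(\C)$ of the following array of products of Pauli matrices.
\[
\begin{array}{ccc}
1\otimes\mathsf Z&\mathsf Z\otimes1&\mathsf Z\otimes\mathsf Z\\
\mathsf X\otimes1&1\otimes\mathsf X&\mathsf X\otimes\mathsf X\\
\mathsf X\otimes\mathsf Z&\mathsf Z\otimes\mathsf X&\mathsf Y\otimes\mathsf Y
\end{array}
\]
For each equation $x+y+z=\beta$, the self-adjoint unitaries $s_x,s_y,s_z$ commute and have product $(-1)^\beta$. For $b\in B_c$, let
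\begin{equation}\label{eq:eb}
e_b=\prod_{x\textrm{ a variable of }c}\frac{1+(-1)^{b(x)}s_x}{2}.
\end{equation}
For fixed $c$, these are orthogonal projections with sum $1$. If $c\leq c'$, then $e_b$ is the sum of the $e_{b'}$ over those $b'\in B_{c'}$ which restrict to $b$.

The projections $\sum_{f(b)=u}e_b$, attached to $(c,f)\in V(T(G))$ and $u\in V(G)$, give the arrow from $T(G)$ to $G$ in (\ref{eq:chain}). The following lemma composes these arrows.

\begin{lem}\label{lem:iteration}
Let $H$ be a graph. Define $E^0_{u,a}=\delta_{u,a}$ for $u,a\in V(H)$, and
\begin{equation}\label{eq:recursion}
E^{m}_{(c,f),a}=\sum_{b\in B_c}e_b\otimes E^{m-1}_{f(b),a}
\end{equation}
for $(c,f)\in V(T^m(H))$. Then $E^m$ is a $1$-compatible quantum homomorphism from $T^m(H)$ to $H$ of dimension $4^m$. Moreover, if $((u_i,v_i))_i$ is a simplex in the image of $\phi_m$, then all of the projections $E^m_{u_i,a}$ and $E^m_{v_j,a'}$ commute with one another.
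\end{lem}
\begin{proof}
The claims are clear for $m=0$, and we use induction. The operators (\ref{eq:recursion}) are projections whose sum over $a$ is $1$. If $(c,f)\sim(c',f')$, then
\begin{equation}\label{eq:product}
E^m_{(c,f),a}E^m_{(c',f'),a'}=\sum_{b,b'}e_be_{b'}\otimes E^{m-1}_{f(b),a}E^{m-1}_{f'(b'),a'}.
\end{equation}
Here $e_b$ and $e_{b'}$ commute. Their product vanishes unless $b$ and $b'$ agree, in which case $f(b)\sim f'(b')$. Hence the two factors on the left commute, and their product is zero if $a\not\sim a'$.

For the last claim, (\ref{eq:fg}) and (\ref{eq:phi}) show that the graph vertices in the simplex have the form $(c_i,f_i)$ and $(c_i,g_i)$, where $f_i(b)$ and $g_i(b)$ depend only on $b|_{c_0}$. Their projections are therefore
\[
\sum_{b\in B_{c_0}}e_b\otimes E^{m-1}_{u_i^b,a}\qquad\textrm{and}\qquad\sum_{b\in B_{c_0}}e_b\otimes E^{m-1}_{v_i^b,a},
\]
where for each $b$, the simplex $((u_i^b,v_i^b))_i$ is in the image of $\phi_{m-1}$. These commute by induction.
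\end{proof}

\begin{thm}\label{thm:main}
Let $H$ be a non-bipartite graph, and let $m,k\geq1$. There is a graph $G$ with $\chi(G)\geq2^m+2$ which has a $k$-compatible quantum homomorphism to $H$ of dimension $4^m$. When $k=1$, we may take $G=T^m(H)$, which has at most $(3|V(H)|)^{4^m}$ vertices.
\end{thm}
\begin{proof}
The case $k=1$ follows from Theorem \ref{thm:classical}, Lemma \ref{lem:iteration}, and (\ref{eq:size}). For general $k$, we pass to a graph of nearly antipodal points.

Let $d$ be the number of ordered pairs $(u,v)$ of adjacent vertices of $T^m(H)$, and use these pairs to index the standard basis of $\R^d$. Give $\R^d$ the supremum norm and the involution $\nu$ which reverses each pair. Extending $\phi_m$ affinely over simplices gives an equivariant map $|T^m(\Bx(H))|\to\R^d$. Its image $\Lambda$ is bounded and invariant, and by Theorem \ref{thm:classical} it has no continuous, equivariant map to $\Sph^n$ for $n<2^m$. The support of any point of $\Lambda$ consists of pairs from a single simplex in the image of $\phi_m$.

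Put $\delta=1/(kd)$. Let $V(G)$ be a finite invariant subset of $\Lambda$ such that every point of $\Lambda$ is at distance less than $\delta/2$ from $V(G)$. Declare $y\sim y'$ when $\|\nu y-y'\|<\delta$. For each $y\in V(G)$, choose a pair $(u_y,v_y)$ at which $y$ has coordinate at least $1/d$.

If a walk of length $j\leq k$ joins $y$ to $y'$, then $\|\nu^jy-y'\|<1/d$. The support of $\nu^jy$ then contains both $\nu^j(u_y,v_y)$ and $(u_{y'},v_{y'})$. By Lemma \ref{lem:iteration}, the projections of $u_y$ commute with those of $u_{y'}$. When $j=1$, the pairs $(v_y,u_y)$ and $(u_{y'},v_{y'})$ lie in one simplex of the box complex, so $u_y\sim u_{y'}$. Thus $G$ is loopless, and the projections $E^m_{u_y,a}$ form a $k$-compatible quantum homomorphism from $G$ to $H$.

Finally, let $\kappa$ be a proper coloring of $G$ by the standard basis vectors of $\R^q$. For $w\in\Lambda$, set
\[
\Phi(w)=\sum_{y\in V(G)}\max\{0,\ \delta/2-\|w-y\|\}\,\big(\kappa(y)-\kappa(\nu y)\big).
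\]
This function is continuous, its values have coordinate sum zero, and $\Phi(\nu w)=-\Phi(w)$. At least one coefficient in the sum is positive. If the coefficients of $y$ and $y'$ are both positive, then $y\sim\nu y'$, so $\kappa(y)\neq\kappa(\nu y')$. Hence there is no cancellation, and $\Phi(w)\neq0$. Normalizing gives an equivariant map $\Lambda\to\Sph^{q-2}$, so $q\geq2^m+2$.
\end{proof}

\begin{cor}\label{cor:classification}
A pair of graphs $(H,H')$ with $H\to H'$ has quantum advantage if and only if $H$ is non-bipartite. The same holds if quantum homomorphisms are required to be $k$-compatible, for any fixed $k$.
\end{cor}
\begin{proof}
If $H$ is non-bipartite, apply Theorem \ref{thm:main} with $2^m+2>\chi(H')$. For the known converse, let $H$ be bipartite and let $E$ be a quantum homomorphism from $G$ to $H$. If $H$ has no edges, then neither does $G$. Otherwise, let $F_u$ be the sum of the $E_{u,a}$ over one side of the bipartition. Then $u\sim v$ implies $F_uF_v=(1-F_u)(1-F_v)=0$, so $F_v=1-F_u$, and $G$ has no odd cycle. In both cases $G\to H\to H'$.
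\end{proof}

The dimension in Theorem \ref{thm:main} does not depend on $H$. A bound with this property cannot be improved beyond its exponent.

\begin{prop}\label{prop:upper}
If $\ell>\pi N$ is odd and $G$ has a quantum homomorphism to $C_\ell$ of dimension $N$, then $\chi(G)\leq2N+1$.
\end{prop}
\begin{proof}
Let $u\sim v$ and $a\neq a'$. The products $E_{u,a}E_{v,t}E_{u,a'}$ sum to zero over $t\in V(C_\ell)$. At most one can be nonzero, because $a$ and $a'$ have at most one common neighbor. Hence they all vanish, and the projections of $u$ commute with those of $v$.

Let $\zeta=-e^{\pi i/\ell}$, an $\ell$th root of unity, and define unitaries $M_u=\sum_{a\in\Z/\ell\Z}\zeta^aE_{u,a}$. For $u\sim v$, simultaneous diagonalization gives
\[
\|M_u+M_v\|\leq|1+\zeta|\leq\pi/\ell<1/N.
\]
Fix a unit vector $\xi\in\C^N=\R^{2N}$ and a regular simplex with unit vertices $p_0,\ldots,p_{2N}$. Every unit vector has real inner product at least $1/(2N)$ with some $p_i$. Color $u$ by such an index for the vector $M_u\xi$. Two vertices of the same color satisfy $\|(M_u+M_v)\xi\|\geq1/N$, so they are not adjacent.
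\end{proof}

Let $N(q)$ be the least dimension in which every odd cycle receives a quantum homomorphism from some graph that is not $q$-colorable. We have shown that $q/2\leq N(q)\leq4q^2$. This determines the number of qubits, $\log_2N(q)$, asymptotically up to a factor of two, but our argument does not close that gap.

\begin{ques}\label{ques:exponent}
Is $N(q)=O(q)$?
\end{ques}

For the triangle alone there is more room, as the upper bound on $\chi(G)$ in \cite{bckt25} is exponential in the dimension.

\smallskip

We now change the system $S$. A \textit{pseudo-expectation of degree $D$} for real polynomial equations $g_i=0$ is a linear functional $\pE$ on the polynomials of degree at most $D$ such that $\pE1=1$, $\pE h^2\geq0$ when $2\deg h\leq D$, and $\pE(hg_i)=0$ when $\deg h+\deg g_i\leq D$. Its existence rules out a sum-of-squares refutation of degree $D$. We encode $S$ by the following equations in commuting variables $s_x$, one for each variable and one for each equation of $S$:
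\begin{equation}\label{eq:xor}
s_x^2=1,\qquad s_xs_ys_z=(-1)^\beta.
\end{equation}
We encode the statement $G\to H$ by
\begin{equation}\label{eq:hom}
\sum_aw_{u,a}=1,\qquad w_{u,a}w_{u,a'}=0\ \ (a\neq a'),\qquad w_{u,a}w_{u',a'}=0\ \ (u\sim u',\ a\not\sim a').
\end{equation}

\begin{thm}[Grigoriev, \cite{gr01}; Schoenebeck, \cite{sc08}]\label{thm:xor}
There are constants $C,\gamma>0$ such that for all large $n$, some system $S$ with $n$ variables and at most $Cn$ equations has no solution, although (\ref{eq:xor}) has a pseudo-expectation of degree $\lfloor\gamma n\rfloor$.
\end{thm}

\begin{cor}\label{cor:sos}
Fix a non-bipartite graph $H$.
\begin{enumerate}
\item For each $q$ there is $\epsilon>0$ such that for all large $v$, some graph $G$ on at most $v$ vertices has $\chi(G)>q$, while (\ref{eq:hom}) has a pseudo-expectation of degree at least $v^\epsilon$.
\item For each $0<\alpha<1/2$ and all large $v$, some graph $G$ on at most $v$ vertices has $\chi(G)>(\log_2v)^\alpha$, while (\ref{eq:hom}) has a pseudo-expectation of degree $2^{\Omega((\log v)^{1-2\alpha})}$.
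\end{enumerate}
\end{cor}
\begin{proof}
Let $S$ be as in Theorem \ref{thm:xor}, and let $G=T_S^m(H)$ with $m\geq1$. Then $\chi(G)\geq2^m+2$ by Theorem \ref{thm:classical}. By (\ref{eq:size}), $G$ has at most $(C'n)^{4^m}$ vertices, where $C'$ depends only on $H$.

Read (\ref{eq:eb}) and (\ref{eq:recursion}) as definitions of polynomials in the commuting variables $s_x$, with multiplication in place of $\otimes$. Then $\deg E^m_{u,a}\leq3m$. Write $h\equiv_d0$ if $h$ is a sum of multiples of the relations (\ref{eq:xor}), each multiple having degree at most $d$. For an equation $c$, we have $\sum_{b\in B_c}e_b=\frac12(1+(-1)^\beta s_xs_ys_z)$, and for the other contexts this sum is $1$. Hence $\sum_be_b-1\equiv_30$ in every context. If $b$ and $b'$ differ at a common variable $x$, then $1-s_x^2$ divides $e_be_{b'}$, so $e_be_{b'}\equiv_60$.

It follows by induction on $m$ that the substitution $w_{u,a}=E^m_{u,a}$ turns each relation in (\ref{eq:hom}) into a polynomial $h\equiv_{6m}0$. For the linear relations, this comes from
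\[
\sum_aE^m_{(c,f),a}-1=\sum_be_b\Big(\sum_aE^{m-1}_{f(b),a}-1\Big)+\Big(\sum_be_b-1\Big).
\]
For the quadratic relations, expand as in (\ref{eq:product}). In each term, either $b$ and $b'$ differ at a common variable, or they agree and the inductive hypothesis applies to the remaining factor. Composing $\pE$ with the substitution therefore gives a pseudo-expectation for (\ref{eq:hom}) of degree $\lfloor\gamma n/(6m)\rfloor$.

Now take $n=\lfloor v^{4^{-m}}/C'\rfloor$. For (1), fix $m$ with $2^m\geq q$. For (2), let $m$ be least with $2^m\geq(\log_2v)^\alpha$. Then $m=O(\log\log v)$ and $\log_2n\geq\frac14(\log_2v)^{1-2\alpha}-O(1)$.
\end{proof}

For $H=K_3$ and constant $q$, bounds of this kind are also accessible through hardness reductions such as \cite{fmw26} and \cite{gs20}. For general $H$, the closest result we know is \cite{cz24}, which rules out the basic semidefinite relaxation combined with linear equations over $\Z$. Corollary \ref{cor:sos} is unconditional, but it makes no assertion about NP-hardness, since $S$ can be solved by Gaussian elimination.

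\section{Acknowledgments}

Several ideas above are borrowed. The strategy of iterating one map against a Borsuk-Ulam bound is from \cite{pa18}, whose final example also shows that anticommuting generators can evade such a bound. The magic square is the starting point of \cite{cm26} as well. Definition \ref{def:Tgraph} is a variant of the standard long-code construction (see \cite{bbko21}), and the composition of quantum homomorphisms by tensor products is from \cite{mr16} and \cite{ab17}. The map $\mu$ in Lemma \ref{lem:doubling} is a chain-level relative of the linear invariants in \cite{kowz23} and \cite{afotw25}. Definition \ref{def:depth} was suggested by the growing connectivity of the powers of a simplicial ideal, as in \cite{qu70}.

\begin{thebibliography}{99}

\bibitem{ab17} S. Abramsky, R. S. Barbosa, N. de Silva, and O. Zapata. The quantum monad on relational structures. In \textit{Proc. MFCS}, 2017.

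\bibitem{afotw25} S. Avvakumov, M. Filakovsk\'y, J. Opr\v{s}al, G. Tasinato, and U. Wagner. Hardness of 4-colouring $G$-colourable graphs. In \textit{Proc. STOC}, 2025.

\bibitem{bckt25} D. Banakh, L. Ciardo, M. Kozik, and J. Tu{\l}owiecki. Classical simulation of quantum CSP strategies. arXiv:2503.23206, 2025.

\bibitem{bbko21} L. Barto, J. Bul\'in, A. Krokhin, and J. Opr\v{s}al. Algebraic approach to promise constraint satisfaction. \textit{J. ACM}, 68(4), 2021.

\bibitem{bg21} J. Brakensiek and V. Guruswami. Promise constraint satisfaction: algebraic structure and a symmetric Boolean dichotomy. \textit{SIAM J. Comput.}, 50(6), 2021.

\bibitem{ca07} P. J. Cameron, A. Montanaro, M. W. Newman, S. Severini, and A. Winter. On the quantum chromatic number of a graph. \textit{Electron. J. Combin.}, 14:R81, 2007.

\bibitem{ci24} L. Ciardo. Quantum advantage and CSP complexity. In \textit{Proc. LICS}, 2024. arXiv:2404.13186.

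\bibitem{ci26} L. Ciardo. On the quantum chromatic gap. In \textit{Proc. SODA}, 2026. arXiv:2503.23207.

\bibitem{cm26} L. Ciardo and A. Mottet. On the quantum chromatic gap II. arXiv:2610.40571, 2026.

\bibitem{cz24} L. Ciardo and S. \v{Z}ivn\'y. Semidefinite programming and linear equations vs.\ homomorphism problems. In \textit{Proc. STOC}, 2024.

\bibitem{do83} A. Dold. Simple proofs of some Borsuk-Ulam results. \textit{Contemp. Math.}, 19:65--69, 1983.

\bibitem{fmw26} Y. Fei, D. Minzer, and S. Wang. On the hardness of 4-to-1 games with perfect completeness. Preprint, 2026.

\bibitem{gr01} D. Grigoriev. Linear lower bound on degrees of Positivstellensatz calculus proofs for the parity. \textit{Theoret. Comput. Sci.}, 259:613--622, 2001.

\bibitem{gs20} V. Guruswami and S. Sandeep. $d$-to-1 hardness of coloring 3-colorable graphs with $O(1)$ colors. In \textit{Proc. ICALP}, 2020.

\bibitem{kowz23} A. Krokhin, J. Opr\v{s}al, M. Wrochna, and S. \v{Z}ivn\'y. Topology and adjunction in promise constraint satisfaction. \textit{SIAM J. Comput.}, 52(1), 2023.

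\bibitem{lo78} L. Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \textit{J. Combin. Theory Ser. A}, 25:319--324, 1978.

\bibitem{mr16} L. Man\v{c}inska and D. E. Roberson. Quantum homomorphisms. \textit{J. Combin. Theory Ser. B}, 118:228--267, 2016.

\bibitem{mz04} J. Matou\v{s}ek and G. M. Ziegler. Topological lower bounds for the chromatic number: a hierarchy. \textit{Jahresber. Deutsch. Math.-Verein.}, 106:71--90, 2004.

\bibitem{me90} N. D. Mermin. Simple unified form for the major no-hidden-variables theorems. \textit{Phys. Rev. Lett.}, 65:3373--3376, 1990.

\bibitem{pa18} B. Passer. Free actions on $C^*$-algebra suspensions and joins by finite cyclic groups. \textit{Indiana Univ. Math. J.}, 67, 2018.

\bibitem{pe90} A. Peres. Incompatible results of quantum measurements. \textit{Phys. Lett. A}, 151:107--108, 1990.

\bibitem{qu70} D. Quillen. On the (co-)homology of commutative rings. \textit{Proc. Sympos. Pure Math.}, 17:65--87, 1970.

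\bibitem{sc08} G. Schoenebeck. Linear level Lasserre lower bounds for certain $k$-CSPs. In \textit{Proc. FOCS}, 2008.

\bibitem{wa83} J. W. Walker. A homology version of the Borsuk-Ulam theorem. \textit{Amer. Math. Monthly}, 90:466--468, 1983.

\bibitem{we94} C. A. Weibel. \textit{An Introduction to Homological Algebra}. Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
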